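\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Ca}{\mathrm{Cap}_\Omega}
\newcommand{\lc}{\preceq_{\mathrm{Cap}}}
\newcommand{\lb}{\leq_{\partial}}

\begin{document}
\title{Sharp comparison principles for Monge-Amp\`ere measures on pluripolar sets and at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two functions $\varphi,\psi$ in Cegrell's class $\E$, we compute the limit of $t^n$ times the capacity of $\{\varphi<\psi-t\}$ and show that it gives the best constant in the comparison of their mixed Monge-Amp\`ere masses on pluripolar sets. This yields a sharp form of a theorem of Do and Pham, together with its converse. We then prove a comparison principle for arbitrary negative plurisubharmonic functions under the weakest possible boundary condition. In particular, a function in $\E$ is determined by its Monge-Amp\`ere measure, its singularity type in capacity and its least maximal majorant $\tilde\varphi$. We also construct a bounded function $\varphi\notin\N(\tilde\varphi)$, which settles an open question on boundary values.
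\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain, and let $PSH^-(\Omega)$ be the cone of nonpositive plurisubharmonic (psh) functions on $\Omega$ that are not identically $-\infty$. The Monge-Amp\`ere operator of Bedford and Taylor \cite{BT76,BT82} was extended by Cegrell \cite{Ce98,Ce04} to a class $\E(\Omega)\subset PSH^-(\Omega)$. For $u\in\E(\Omega)$ we write
\[
(dd^cu)^n=\mu_r(u)+\mu_s(u),\qquad \mu_s(u)=\mathbf 1_{\{u=-\infty\}}(dd^cu)^n .
\]
The non-pluripolar part $\mu_r(u)$ makes sense for every $u\in PSH^-(\Omega)$; see Section 2.

Following Do and Pham \cite{DP26a}, we write $\varphi\lc\psi$ if
\begin{equation}\label{cap}
\varliminf_{t\to+\infty}t^n\,\Ca\big(D\cap\{\varphi<\psi-t\}\big)=0
\end{equation}
for every subdomain $D\Subset\Omega$. A related order on compact K\"ahler manifolds appears in \cite{DDP25}. The main theorem of \cite{DP26a} says that, for functions in $\E(\Omega)$ with $\varphi_i\lc\psi_i$ and for pluripolar Borel sets $E$,
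\begin{equation}\label{DP}
\int_E dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_n\le\int_E dd^c\psi_1\wedge\dots\wedge dd^c\psi_n .
\end{equation}
It leads to comparison principles that extend those of \cite{NP09,ACCP09,ACLR25}. These principles, and their sequel \cite{DP26b}, assume one of the following boundary conditions:
\begin{itemize}
\item[(B1)] $\varliminf_{z\to\xi}[\varphi(z)-\psi(z)]\ge0$ for all $\xi\in\partial\Omega$;
\item[(B2)] $\varphi\in\N(H)$ and $\psi\le H$ for some $H\in\E(\Omega)$;
\item[(B3)] there are $h_k\in PSH^-(\Omega)$, increasing to $0$ almost everywhere, such that $\varphi\ge\psi+h_k$ outside a compact set depending on $k$.
\end{itemize}
Condition (B3) is the one-chart case of the hypothesis used on manifolds in \cite{DP26b}.

In this article we find the exact error in \eqref{DP} when no order is assumed, and we replace (B1)--(B3) by a condition that is necessary. The statements use the following notions.

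\begin{definition}\label{def}
Let $\varphi,\psi\in PSH^-(\Omega)$, and put
\[
w_{\varphi,\psi}=\sup\{v\in PSH^-(\Omega): v+\psi\le\varphi\}.
\]
This function is psh and $w_{\varphi,\psi}\ge\varphi$. If $\varphi\in\E(\Omega)$, the \emph{singularity defect} of the pair is the measure $\tau_{\varphi,\psi}=\mu_s(w_{\varphi,\psi})$.

We write $\psi\lb\varphi$ if every maximal $h\in PSH^-(\Omega)$ with $h\ge\varphi$ satisfies $h\ge\psi$.
\end{definition}

For $\varphi\in\E(\Omega)$, the relation $\psi\lb\varphi$ simply means $\psi\le\tilde\varphi$, where $\tilde\varphi$ is the least maximal psh majorant of $\varphi$.

Our first result evaluates the limit in \eqref{cap}.

\begin{theorem}\label{T1}
Let $\varphi\in\E(\Omega)$, $\psi\in PSH^-(\Omega)$, $\theta=\max(\varphi,\psi)$ and $\tau=\tau_{\varphi,\psi}$.
\begin{itemize}
\item[(i)] For every open set $U\subset\Omega$ and every compact set $K\subset\Omega$,
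\begin{align*}
\varliminf_{t\to+\infty}t^n\,\Ca\big(U\cap\{\varphi<\psi-t\}\big)&\ge\tau(U),\\
\varlimsup_{t\to+\infty}t^n\,\Ca\big(K\cap\{\varphi<\psi-t\}\big)&\le\tau(K).
\end{align*}
Hence $t^n\Ca(D\cap\{\varphi<\psi-t\})\to\tau(D)$ for every open $D\Subset\Omega$ with $\tau(\partial D)=0$.
\item[(ii)] For every Borel set $E\Subset\Omega$,
\[
\mu_s(\theta)(E)+\tau(E)\le\mu_s(\varphi)(E)\le\Big(\mu_s(\theta)(E)^{1/n}+\tau(E)^{1/n}\Big)^n .
\]
\end{itemize}
In particular, the conditions $\varphi\lc\psi$, $\tau=0$ and $\mu_s(\varphi)=\mu_s(\theta)$ are equivalent.
\end{theorem}

The case $\tau=0$ recovers \cite[Theorem 1.7]{DP26a} and \cite[Lemma 3.3]{ACLR25}. For $\psi=0$, part (i) localizes capacity estimates from \cite{CKZ05,BGZ09}.

The next theorem is the sharp form of \eqref{DP}. We state it for $n\geq2$, since for $n=1$ Theorem \ref{T1}(ii) is already an identity.

\begin{theorem}\label{T2}
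Let $n\ge2$, let $\varphi,\psi,u_2,\dots,u_n\in\E(\Omega)$, and put $T=dd^cu_2\wedge\dots\wedge dd^cu_n$. For every pluripolar Borel set $E\Subset\Omega$,
\begin{equation}\label{sharp}
\int_E dd^c\varphi\wedge T\le\int_E dd^c\psi\wedge T+\tau_{\varphi,\psi}(E)^{1/n}\prod_{j=2}^n\Big(\int_E(dd^cu_j)^n\Big)^{1/n}.
\end{equation}
Equality holds, for all such $E$, when $u_2=\dots=u_n=w_{\varphi,\psi}$. Consequently, $\varphi\lc\psi$ if and only if
\[
\int_E dd^c\varphi\wedge(dd^cu)^{n-1}\le\int_E dd^c\psi\wedge(dd^cu)^{n-1}
\]
for all $u\in\E(\Omega)$ and all pluripolar Borel sets $E\Subset\Omega$.
\end{theorem}

Changing one factor at a time gives \eqref{DP}. The equality case shows that $\tau_{\varphi,\psi}(E)^{1/n}$ is the best constant for every pair $(\varphi,\psi)$ and every $E$. It is a local analogue of the orthogonality relation of \cite{BDPP13}.

We turn to the boundary condition. The following comparison principle does not require either function to lie in a Cegrell class.

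\begin{theorem}\label{T3}
Let $\varphi,\psi\in PSH^-(\Omega)$. Then $\varphi\ge\psi$ if and only if
\begin{itemize}
\item[(a)] $\psi\lb\varphi$,
\item[(b)] $\varphi\lc\psi$, and
\item[(c)] $\mu_r(\varphi)\le\mu_r(\psi)$ on $\{\varphi<\psi\}$.
\end{itemize}
\end{theorem}

None of the three conditions can be omitted: in the unit ball, take $\psi=0$ and $\varphi=-1$, $\log|z|$ and $|z|^2-1$, respectively. Theorem \ref{T3} contains \cite[Theorem 3.5]{ACLR25}, \cite[Theorem 1.5]{DP26a} and, for global potentials on $\Omega$, \cite[Theorem 1.3]{DP26b}. We do not treat manifolds here.

\begin{corollary}\label{C}
Let $\varphi,\psi\in\E(\Omega)$ satisfy $(dd^c\varphi)^n=(dd^c\psi)^n$ and $\tilde\varphi=\tilde\psi$. Suppose that every point has a neighborhood $U$ such that \eqref{cap} holds for all $D\Subset U$, either for $(\varphi,\psi)$ or for $(\psi,\varphi)$. Then $\varphi=\psi$.

In particular, if $\mu$ vanishes on pluripolar sets, then the problem $(dd^cu)^n=\mu$, $\tilde u=H$ has at most one solution $u\in\E(\Omega)$.
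\end{corollary}

This extends \cite[Theorem 1.6]{DP26a}.\footnote{The lower limit in condition (i) of that theorem has to be read as a limit. Otherwise $\varphi=0$ and $\psi$ equal to minus a Poisson kernel of the unit disc give a counterexample.} The results cited above would give Corollary \ref{C} if every $\varphi\in\E(\Omega)$ belonged to $\N(\tilde\varphi)$. Whether this is so is recorded as an open question in \cite[Section 1]{BLSZ26}, and a partial positive answer is \cite[Theorem 5.1]{ACLR25}. Example \ref{ex} shows that the answer is negative for every $n\ge2$, even for bounded real-analytic functions in the ball.

Finally, the known integral inequalities also hold under the new boundary condition. This follows from our last theorem.

\begin{theorem}\label{T4}
Let $\varphi,\psi\in\E(\Omega)$ with $\psi\le\tilde\varphi$. Suppose that, for some $\rho\in PSH^-(\Omega)$ with $\rho\not\equiv0$,
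\[
\int_{\{\varphi<\psi\}}(-\rho)\,d\mu_r(\varphi)+\int_\Omega(-\rho)\,d\tau_{\varphi,\psi}<+\infty .
\]
Then $\varphi\in\N(\max(\varphi,\psi))$.
\end{theorem}

Indeed, put $A=\{\varphi<\psi\}$, $Z=\{\varphi=\psi=-\infty\}$ and $\theta=\max(\varphi,\psi)$, and let $-1\le\rho_j\le0$ be psh. Under (B2), Theorems 1.3 and 1.4 of \cite{DP26a} assert that
\begin{multline*}
\frac1{n!}\int_A(\psi-\varphi)^n\,dd^c\rho_1\wedge\dots\wedge dd^c\rho_n+\int_A(-\rho_1)(dd^c\psi)^n+\int_Z(-\rho_1)(dd^c\theta)^n\\
\le\int_{A\cup Z}(-\rho_1)(dd^c\varphi)^n,
\end{multline*}
and that the contributions of $Z$ may be deleted if $\varphi\lc\psi$. Both assertions remain true assuming only $\psi\le\tilde\varphi$. There is nothing to prove if $\rho_1\equiv0$ or if the right side is infinite. Otherwise Theorem \ref{T4} applies with $\rho=\rho_1$, because $\tau_{\varphi,\psi}\le\mu_s(\varphi)$ in the first case and $\tau_{\varphi,\psi}=0$ in the second. It gives (B2) with $H=\theta$.

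The use of $w_{\varphi,\psi}$ and its truncations to prove comparison principles is due to \AA hag, Czy\.z, Lu and Rashkovskii \cite{ACLR25}. The main new ingredients are the orthogonality relation of Lemma \ref{orth} and the iteration of Lemma \ref{iter}. Section 2 collects the tools we need and compares the boundary conditions. Section 3 contains five lemmas, followed by the proofs of the results above.

\section{Preliminaries and comparison of boundary conditions}

The class $\E_0(\Omega)$ consists of the bounded psh functions with boundary limit $0$ and finite total Monge-Amp\`ere mass. The class $\F(\Omega)$ consists of the decreasing limits of sequences in $\E_0(\Omega)$ with bounded masses, and $\E(\Omega)$ of the functions in $PSH^-(\Omega)$ that locally agree with members of $\F(\Omega)$. Both $\F(\Omega)$ and $\E(\Omega)$ are convex cones, and each contains all nonpositive psh majorants of its members. The capacity of a Borel set $B$ is
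\[
\Ca(B)=\sup\Big\{\int_B(dd^cv)^n: v\in PSH(\Omega),\ -1\le v\le0\Big\}.
\]
For $u\in PSH^-(\Omega)$ one sets
\[
\mu_r(u)=\lim_{k\to\infty}\mathbf 1_{\{u>-k\}}(dd^c\max(u,-k))^n .
\]
This Borel measure vanishes on pluripolar sets and is finite on $K\cap\{u>-k\}$ for compact $K$. It equals $\mathbf 1_{\{u>-\infty\}}(dd^cu)^n$ when $u\in\E(\Omega)$ \cite{BGZ09}.

A psh function $h$ is \emph{maximal} if every psh function that is $\le h$ outside a compact set is $\le h$ on $\Omega$. Let $\Omega_j\Subset\Omega$ be strictly pseudoconvex domains increasing to $\Omega$. For $u\in\E(\Omega)$, the functions
\[
u^j=\sup\{v\in PSH^-(\Omega):v\le u\text{ on }\Omega\setminus\overline{\Omega_j}\}
\]
increase almost everywhere to the least maximal majorant $\tilde u$ \cite{Ce08}. One puts $\N=\{u\in\E(\Omega):\tilde u=0\}$, and $u\in\N(H)$ means that $H+F\le u\le H$ for some $F\in\N$. We note that, for psh $u$,
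\begin{equation}\label{absorb}
u+F\le h,\quad F\in\N,\quad h\text{ maximal}\qquad\Longrightarrow\qquad u\le h .
\end{equation}
Indeed, $u+F^j\le h$ outside $\overline{\Omega_j}$, hence on $\Omega$, and $F^j\to0$ almost everywhere.

We use the following known facts.

\smallskip\noindent\textbf{(P1)} Let $u,v\in PSH^-(\Omega)$. Then $\mu_r(u+v)\ge\mu_r(u)+\mu_r(v)$, and $\mu_r(\max(u,v))=\mu_r(u)$ on $\{u>v\}$. If $u\le v$, then $\mu_r(u)\le\mu_r(v)$ on $\{u=v\}$. These statements follow by truncation from the bounded case; see \cite{BT87} and \cite[Theorem 2.2]{ACLR25}.

\smallskip\noindent\textbf{(P2)} Let $f$ be quasi-continuous and bounded above, and let $P(f)$ be the largest psh function that is $\le f$ outside a pluripolar set. If $P(f)\not\equiv-\infty$, then $\mu_r(P(f))$ is carried by $\{P(f)=f\}$ \cite[Theorem 2.7]{ACLR25}.

\smallskip\noindent\textbf{(P3)} The Monge-Amp\`ere operator is weakly continuous along decreasing sequences with limit in $\E(\Omega)$. If $u\in\E(\Omega)$ and $V\Subset\Omega$ is open, then $u_V=\sup\{v\in PSH^-(\Omega):v\le u\text{ on }V\}$ belongs to $\F(\Omega)$. Moreover $u_V\ge u$, $u_V=u$ on $V$, and $(dd^cu_V)^n$ is supported in $\overline V$ \cite{Ce04,Ce08}.

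\smallskip\noindent\textbf{(P4)} Let $u_j\le v_j$ belong to $\E(\Omega)$, and let $E\Subset\Omega$ be a pluripolar Borel set. By \cite[Lemmas 4.1 and 4.4]{ACCP09},
\[
\int_E dd^cv_1\wedge\dots\wedge dd^cv_n\le\int_E dd^cu_1\wedge\dots\wedge dd^cu_n\le\prod_{j=1}^n\Big(\int_E(dd^cu_j)^n\Big)^{1/n}.
\]

\smallskip\noindent\textbf{(P5)} Integration by parts is valid in $\F(\Omega)$. If $u_j\le v_j$ belong to $\F(\Omega)$ and $h\in PSH^-(\Omega)$, then
\[
\int_\Omega(-h)\,dd^cv_1\wedge\dots\wedge dd^cv_n\le\int_\Omega(-h)\,dd^cu_1\wedge\dots\wedge dd^cu_n ,
\]
and these integrals are the limits of the corresponding integrals for decreasing approximants from $\E_0(\Omega)$ \cite[Sections 3 and 5]{Ce04}. Let $T$ be a sum of products $dd^cu_2\wedge\dots\wedge dd^cu_n$ with bounded $u_j\in\F(\Omega)$. Then $\langle a,b\rangle=-\int_\Omega a\,dd^cb\wedge T$ is a symmetric positive semidefinite form on differences of bounded members of $\F(\Omega)$. (For $\E_0(\Omega)$ it is the Dirichlet form of $T$, and the general case follows by decreasing approximation.)

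\smallskip\noindent\textbf{(P6)} For $u\in\F(\Omega)$, $s\ge0$ and $t>0$, one has $t^n\Ca(\{u<-s-t\})\le\int_{\{u<-s\}}(dd^cu)^n$ \cite{CKZ05,BGZ09}.

\smallskip
We now show that the relation $\lb$ is weaker than the earlier boundary conditions.

\begin{proposition}\label{prop}
Each of {\rm(B1)} and {\rm(B2)} implies {\rm(B3)}, and {\rm(B3)} implies $\psi\lb\varphi$.
\end{proposition}

\begin{proof}
Under (B1) take $h_k=-1/k$. Under (B2) we have $\varphi\ge\psi+F$ with $F\in\N$, and we take $h_k=F^k$. If (B3) holds and $h\ge\varphi$ is maximal, then $\psi+h_k\le h$ outside a compact set, hence on $\Omega$. Letting $k\to\infty$ gives $\psi\le h$.
\end{proof}

The last implication cannot be reversed. Our example is built from the classical convex function $|x|^2/y$, which is discontinuous at the vertex of a paraboloid \cite[Section 10]{Ro70}.

\begin{example}\label{ex}
Let $n\ge2$. There are bounded, negative, real-analytic psh functions $\varphi,H$ on the unit ball of $\mathbb C^n$ such that $\tilde\varphi=H$ and {\rm(B3)} fails for $\psi=H$. In particular, $\varphi\notin\N(\tilde\varphi)$.
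\end{example}

\begin{proof}
For $(z,\zeta)\in\mathbb C^{n-1}\times\mathbb C$ put $x=\operatorname{Re}z$, $y=\operatorname{Re}\zeta$ and $W=2\zeta-\sum z_j^2$. Then $\operatorname{Re}W-|z|^2=2(y-|x|^2)$. Hence the tube $\mathcal T=\{y>|x|^2\}$ is biholomorphic to the Siegel domain $\{\operatorname{Re}W>|z|^2\}$, and therefore to the ball. We work on $\mathcal T$ and set
\[
q=\frac{|x|^2}{y}\in[0,1),\qquad H=q-1,\qquad\varphi=q^2-1 .
\]
Both $H$ and $\varphi$ are convex in $(x,y)$, hence psh, and $\varphi\le H$. Since $q$ is homogeneous of degree one, its real Hessian is singular. Thus $(dd^cH)^n=0$ and $H$ is maximal.

To see that $\tilde\varphi=H$, consider for $0<\epsilon<1$ the psh function
\[
v_\epsilon=\frac{|x|^2}{y+\epsilon}-1-\epsilon-\epsilon\log|1+W| .
\]
We have $|1+W|>1$ and $|x|^2/(y+\epsilon)\le\min(q,y/\epsilon)$. At a point where $v_\epsilon>\varphi$, it follows that
\[
q-q^2>\epsilon,\qquad y>\epsilon^2,\qquad\log|1+W|<1/\epsilon .
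\]
The first two inequalities give $y-|x|^2=y(1-q)>\epsilon^3$. The third bounds $W$, hence $z$ and $\zeta$. Thus $\{v_\epsilon>\varphi\}\Subset\mathcal T$, and $v_\epsilon\le\tilde\varphi$ by maximality. Letting $\epsilon\to0$ gives $H\le\tilde\varphi$, so $\tilde\varphi=H$.

Next let $w=w_{\varphi,H}$, the largest psh minorant of $q^2-q$. It is bounded and invariant under imaginary translations, so it is a convex function of $(x,y)$. We have $w\le-1/4$ on $\{q=1/2\}$. By convexity in $x$, the same bound holds on $\{q\le1/2\}$. A point $p=(x,y)$ with $q(p)>0$ lies on the segment $r\mapsto rp/q(p)$, $0<r<1$, along which $q=r$. On this segment $w$ is convex, nonpositive, and at most $-1/4$ for small $r$. Hence $w\le(r-1)/4$ there, and we conclude that
\[
w\le H/4\quad\text{on }\mathcal T .
\]

Finally, let $h\le0$ be psh with $H+h\le\varphi$ outside a compact set $K$. Choose $F\in\E_0\subset\N$ with $F\le-1$ on $K$. Then $h+F\le\varphi-H$ everywhere, so $h+F\le w\le H/4$. By \eqref{absorb}, $h\le H/4<0$. Such functions $h$ cannot increase to $0$, so (B3) fails. By Proposition \ref{prop}, (B2) fails as well.
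\end{proof}

By Corollary \ref{C}, this $\varphi$ is the only solution in $\E$ of $(dd^cu)^n=(dd^c\varphi)^n$ with $\tilde u=H$. The equation therefore has no solution in $\N(H)$.

\section{Proofs of the main results}

Given $\varphi,\psi\in PSH^-(\Omega)$, we put
\[
\theta=\max(\varphi,\psi),\qquad f=\varphi-\theta=\min(\varphi-\psi,0),\qquad w=w_{\varphi,\psi}.
\]
Here $f$ is defined outside the pluripolar set $\{\theta=-\infty\}$, and $w=P(f)$. An inequality between psh functions that holds almost everywhere holds everywhere, so $w+\theta\le\varphi$ on $\Omega$. For $t>1$ we put
\[
\varphi_t=\max(\varphi,\psi-t),\qquad w_t=P(\max(f,-t)),\qquad A_t=\{\varphi<\psi-t\},\qquad B_t=\{f\le-t\}.
\]
Then $\max(f,-t)=\varphi_t-\theta$ and $-t\le w_t\le0$. The decreasing limit of $w_t$ is $\ge w$, and it is $\le f$ outside a pluripolar set. Hence $w_t\searrow w$. Since $B_t\subset A_{t-1}$, every Borel set $U$ satisfies
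\begin{equation}\label{trunc}
\int_{U\cap B_t}(dd^cw_t)^n\le t^n\,\Ca(U\cap A_{t-1}).
\end{equation}

The first lemma adapts an argument from \cite[Section 3]{ACLR25}.

\begin{lemma}\label{env}
Let $\varphi,\psi\in PSH^-(\Omega)$.
\begin{itemize}
\item[(i)] The measure $(dd^cw_t)^n$ is carried by $C_t=\{w_t=\max(f,-t)\}$, and $(dd^cw_t)^n\le\mu_r(\varphi_t)$.
\item[(ii)] On $\Omega\setminus B_t$ we have $(dd^cw_t)^n\le\mathbf 1_{\{\varphi<\psi\}}\mu_r(\varphi)$. If $\mu_r(\varphi)\le\mu_r(\psi)$ on $\{\varphi<\psi\}$, then $(dd^cw_t)^n=0$ on $\Omega\setminus B_t$.
\item[(iii)] $\mu_r(w)\le\mathbf 1_{\{\varphi<\psi\}}\mu_r(\varphi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is (P2). We have $w_t+\theta\le\varphi_t$, with equality on $C_t$. By (P1),
\begin{equation}\label{contact}
(dd^cw_t)^n+\mu_r(\theta)\le\mu_r(\varphi_t)\quad\text{on }C_t ,
\end{equation}
which proves (i).

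Up to a pluripolar set, $\Omega\setminus B_t=\{\varphi>\psi-t\}$, and there $\mu_r(\varphi_t)=\mu_r(\varphi)$. Also, (P1) gives $\mu_r(\theta)\ge\mu_r(\varphi)$ on $\{\varphi\ge\psi\}$ and $\mu_r(\theta)=\mu_r(\psi)$ on $\{\varphi<\psi\}$. The measures in \eqref{contact} are finite on the sets $K\cap\{\varphi>-k\}$ with $K$ compact, and these sets exhaust $\Omega$ up to a pluripolar set. We may therefore cancel terms in \eqref{contact}, and (ii) follows.

For (iii), repeat the argument with $w$, $f$, $\varphi$ in place of $w_t$, $\max(f,-t)$, $\varphi_t$.
\end{proof}

\begin{lemma}\label{conc}
If $\varphi\in\E(\Omega)$ and $U\subset\Omega$ is open, then
\[
\varliminf_{t\to+\infty}\int_{U\cap B_t}(dd^cw_t)^n\ge\tau_{\varphi,\psi}(U).
\]
\end{lemma}

\begin{proof}
Let $K\subset U\cap\{w=-\infty\}$ be compact, and let $V$ be open with $K\subset V\Subset U$. By (P3) and Lemma \ref{env}(ii),
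\[
\tau_{\varphi,\psi}(K)\le\int_V(dd^cw)^n\le\varliminf_{t\to+\infty}\int_V(dd^cw_t)^n\le\varliminf_{t\to+\infty}\int_{U\cap B_t}(dd^cw_t)^n+\mu_r(\varphi)(V).
\]
The Radon measure $\mu_r(\varphi)$ vanishes on $K$, so the last term tends to $0$ as $V$ shrinks to $K$. It remains to take the supremum over $K$.
\end{proof}

The next lemma is a formula of Lelong--Jensen type. For bounded $v\in\F(\Omega)$ we write $e(v)=\int_\Omega(-v)(dd^cv)^n$.

\begin{lemma}\label{LJ}
Let $u,v\in\F(\Omega)$ and $v_t=\max(v,-t)$. As $t\to+\infty$,
\[
\frac1t\int_\Omega(-u)(dd^cv_t)^n\longrightarrow\int_{\{v=-\infty\}}dd^cu\wedge(dd^cv)^{n-1},\qquad\frac{e(v_t)}t\longrightarrow\mu_s(v)(\Omega).
\]
\end{lemma}

\begin{proof}
Put $\nu=dd^cu\wedge(dd^cv)^{n-1}$ and $\nu_t=dd^cu\wedge(dd^cv_t)^{n-1}$. These measures agree on $\{v>-t\}$ by \cite[Theorem 4.1]{NP09}. They also have the same finite total mass. For functions in $\E_0(\Omega)$ this is Stokes' theorem, since then $v_t=v$ near $\partial\Omega$, and the general case follows by approximation using (P5). As $v_t$ is constant on $\{v\le-t\}$, integration by parts gives
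\[
\int_\Omega(-u)(dd^cv_t)^n=\int_\Omega(-v_t)\,d\nu_t=\int_\Omega(-v_t)\,d\nu .
\]
The first limit follows by dominated convergence. The same argument gives $e(v_t)=\int_\Omega(-v_t)(dd^cv)^n$, and hence the second limit.
\end{proof}

We can now prove the orthogonality relation in $\F(\Omega)$.

\begin{lemma}\label{orth}
Let $n\ge2$ and $\varphi,\psi\in\F(\Omega)$. For every pluripolar Borel set $E\subset\Omega$,
\[
\int_E dd^c\varphi\wedge(dd^cw)^{n-1}=\int_E dd^c\psi\wedge(dd^cw)^{n-1}+\int_E(dd^cw)^n .
\]
\end{lemma}

\begin{proof}
All three measures are finite. Since $\varphi\ge\psi+w$, (P4) gives the inequality ``$\le$'' for every $E$. It also shows that the three measures vanish on pluripolar subsets of $\{w>-\infty\}$. It therefore suffices to prove
\begin{equation}\label{goal}
J(\varphi)\ge J(\psi)+m,\quad\text{where}\quad J(u)=\int_{\{w=-\infty\}}dd^cu\wedge(dd^cw)^{n-1},\quad m=\mu_s(w)(\Omega).
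\end{equation}
Put $v_t=\max(w,-t)\le w_t$ and $M=\int_\Omega(dd^c(\varphi+\psi))^n$. By (P5), every mixed Monge-Amp\`ere measure of nonpositive psh majorants of $\varphi+\psi$ has mass at most $M$.

\emph{Step 1: $v_t$ and $w_t$ are close in energy.} Lemma \ref{LJ} gives $e(v_t)=mt+o(t)$. By Lemma \ref{env}(i), $w_t=-t$ almost everywhere on $B_t$ with respect to $(dd^cw_t)^n$. Lemma \ref{conc} then gives
\begin{equation}\label{en}
e(w_t)\ge mt-o(t).
\end{equation}
By (P5) we have $\int_\Omega(-w_t)(dd^cv_t)^n\ge e(w_t)$. Hence
\[
I_t:=\int_\Omega(w_t-v_t)\big[(dd^cv_t)^n-(dd^cw_t)^n\big]\le\int_\Omega(w_t-v_t)(dd^cv_t)^n\le e(v_t)-e(w_t)\le o(t).
\]

\emph{Step 2: integrating $\psi$ against the two measures.} Fix $L>0$ and put $g=\max(\psi,-Lt)$. Consider the form in (P5) associated with
\[
T=\sum_{k=0}^{n-1}(dd^cv_t)^k\wedge(dd^cw_t)^{n-1-k}.
\]
Then $\langle v_t-w_t,v_t-w_t\rangle=I_t$ and $\langle g,g\rangle\le nMLt$. By the Cauchy--Schwarz inequality,
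\[
\int_\Omega(-g)\big[(dd^cv_t)^n-(dd^cw_t)^n\big]=\langle g,v_t-w_t\rangle\le(nMLt\,I_t)^{1/2}=o(t).
\]
Since $-t\le v_t\le0$, we have $(dd^cv_t)^n\le t^n\Ca$. So (P6) gives
\[
\int_\Omega(g-\psi)(dd^cv_t)^n\le\int_{Lt}^{\infty}t^n\,\Ca(\{\psi<-s\})\,ds\le\frac{ML^{1-n}}{n-1}\,t .
\]
Combining these two estimates with $-\psi\ge-g$, we obtain
\begin{equation}\label{psi}
\int_\Omega(-\psi)(dd^cw_t)^n\ge\int_\Omega(-\psi)(dd^cv_t)^n-\frac{ML^{1-n}}{n-1}\,t-o(t).
\end{equation}

\emph{Step 3: the contact set.} Either $w_t\equiv0$, in which case $(dd^cw_t)^n=0$, or $w_t<0$ everywhere. In the second case $f\le w_t<0$ on $C_t$, so $\varphi\le\psi+w_t$ there. In both cases (P5) and Lemma \ref{env}(i) give
\[
\int_\Omega(-\varphi)(dd^cv_t)^n\ge\int_\Omega(-\varphi)(dd^cw_t)^n\ge\int_\Omega(-\psi)(dd^cw_t)^n+e(w_t).
\]
Insert \eqref{en} and \eqref{psi}, divide by $t$, and let $t\to+\infty$. By Lemma \ref{LJ},
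\[
J(\varphi)\ge J(\psi)+m-\frac{ML^{1-n}}{n-1}.
\]
Letting $L\to+\infty$ proves \eqref{goal}.
\end{proof}

The last lemma deals with the boundary. Example \ref{ex} shows that $\psi\lb\varphi$ alone does not force $w$ to have boundary values zero. It does so as soon as $w$ lies in $\N(h)$ for some maximal $h$.

\begin{lemma}\label{iter}
Let $\varphi,\psi\in PSH^-(\Omega)$ with $\psi\lb\varphi$. Suppose that $h+F\le w\le h$, where $h\in PSH^-(\Omega)$ is maximal and $F\in\N$. Then $h=0$.
\end{lemma}

\begin{proof}
We show by induction that $kh\ge\varphi$ for every integer $k\ge1$. For $k=1$ we have $h\ge w\ge\varphi$.

Suppose that $kh\ge\varphi$. Since $kh$ is maximal and $\psi\lb\varphi$, we get $kh\ge\psi$. Therefore
\[
k\varphi\ge k\psi+kw\ge k\psi+kh+kF\ge(k+1)\psi+kF .
\]
Adding $\varphi$ and dividing by $k+1$ yields
\[
\varphi\ge\psi+\frac{\varphi+kF}{k+1}.
\]
By the definition of $w$, it follows that $\varphi+kF\le(k+1)w\le(k+1)h$. Now \eqref{absorb} gives $\varphi\le(k+1)h$, which completes the induction.

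Thus $\varphi/k\le h\le0$ for all $k$. Hence $h=0$ almost everywhere, and so everywhere.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
(i) The lower bound follows from Lemma \ref{conc} and \eqref{trunc}.

For the upper bound, let $V$ be open with $K\subset V\Subset\Omega$, and let $w_V$ be as in (P3). Since $w+\psi\le\varphi$, we have $K\cap A_t\subset\{w_V<-t\}$. By (P6), for every $s>0$,
\[
\varlimsup_{t\to+\infty}t^n\,\Ca(K\cap A_t)\le\int_{\{w_V<-s\}}(dd^cw_V)^n .
\]
As $s\to+\infty$, the right side tends to $\mu_s(w_V)(\Omega)$. This is at most $\tau(\overline V)$ by (P3) and (P4). Now let $\overline V$ shrink to $K$.

(ii) Since $\theta-t\le\varphi_t\le\theta$, (P4) gives $\mu_s(\varphi_t)=\mu_s(\theta)$. By Lemma \ref{env}(i),
\[
(dd^cw_t)^n+\mu_s(\theta)\le(dd^c\varphi_t)^n .
\]
Letting $t\to+\infty$, we get $(dd^cw)^n+\mu_s(\theta)\le(dd^c\varphi)^n$. Restricting this to $\{\varphi=-\infty\}$ proves the first inequality.

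For the second, put $E'=E\cap\{\varphi=-\infty\}$. Since $\varphi\ge\theta+w$, (P4) gives
\[
\mu_s(\varphi)(E)\le\sum_{k=0}^n\binom nk\int_{E'}(dd^c\theta)^k\wedge(dd^cw)^{n-k}\le\Big(\mu_s(\theta)(E)^{1/n}+\tau(E)^{1/n}\Big)^n .
\]
The final equivalences follow at once from (i) and (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Since $\varphi\ge\psi+w$, (P4) gives
\[
\int_E dd^c\varphi\wedge T\le\int_E dd^c\psi\wedge T+\int_E dd^cw\wedge T .
\]
Applying (P4) to the last term proves \eqref{sharp}.

For the equality case, choose an open set $V$ with $E\Subset V\Subset\Omega$, and put $w'=w_{\varphi_V,\psi_V}$. We apply Lemma \ref{orth} to $\varphi_V$ and $\psi_V$, which agree with $\varphi$ and $\psi$ on $V$. This gives
\begin{equation}\label{loc}
\int_E dd^c\varphi\wedge(dd^cw')^{n-1}=\int_E dd^c\psi\wedge(dd^cw')^{n-1}+\int_E(dd^cw')^n .
\end{equation}
It remains to replace $w'$ by $w$.

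Let $g=\max(w,w')$. On $V$ we have $g+\psi\le\varphi$, so
\[
V\cap\{\varphi_V<\psi_V-t\}=V\cap A_t\subset\{g<-t\}.
\]
Apply Theorem \ref{T1}(i) to the pairs $(\varphi,\psi)$, $(\varphi_V,\psi_V)$ and $(g,0)$, noting that $w_{g,0}=g$. For every open $U\Subset V$, we find that $\mu_s(w)(U)$ and $\mu_s(w')(U)$ are at most $\mu_s(g)(\overline U)$. By regularity, $\mu_s(w)\le\mu_s(g)$ and $\mu_s(w')\le\mu_s(g)$ on $V$.

The first inequality of Theorem \ref{T1}(ii) now gives $\tau_{w,w'}=\tau_{w',w}=0$ on $V$. By \eqref{sharp}, applied in both directions, each factor $dd^cw'$ in \eqref{loc} may be replaced by $dd^cw$. The result is the equality in \eqref{sharp} for $u_2=\dots=u_n=w$.

Finally, if $\varphi\lc\psi$, then $\tau_{\varphi,\psi}=0$ and the last term in \eqref{sharp} vanishes. Conversely, suppose that the stated inequality holds for $u=w$. The equality case then shows that $\tau_{\varphi,\psi}$ vanishes on every compact pluripolar set. Hence $\tau_{\varphi,\psi}=0$, and $\varphi\lc\psi$ by Theorem \ref{T1}.
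\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The three conditions are clearly necessary. Assume that they hold. We first show that $w$ is maximal, by an argument that goes back to Sadullaev \cite{Sa81}.

Let $v\in PSH(\Omega)$ satisfy $v\le w$ outside a compact set $K$. By (c), Lemma \ref{env}(ii), \eqref{trunc} and (b),
\begin{equation}\label{small}
\varliminf_{t\to+\infty}\int_K(dd^cw_t)^n=0 .
\end{equation}
Choose $R$ such that $\rho=|z|^2-R^2<0$ on $\Omega$, and let $\epsilon>0$. The function $\max(v,w_t)+\epsilon\rho$ is bounded and psh, and it exceeds $w_t$ exactly on the set
\[
G_t=\{w_t<v+\epsilon\rho\}\subset K .
\]
The comparison principle for bounded functions \cite{BT82} gives
\[
\epsilon^n\int_{G_t}(dd^c\rho)^n\le\int_{G_t}(dd^cw_t)^n\le\int_K(dd^cw_t)^n .
\]
The sets $G_t$ increase to $\{w<v+\epsilon\rho\}$. By \eqref{small}, this set has Lebesgue measure zero. Letting $\epsilon\to0$ gives $v\le w$, so $w$ is maximal.

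By (a), Lemma \ref{iter} applies with $h=w$ and $F=0$. Hence $w=0$, that is, $\psi\le\varphi$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
The equality of the Monge-Amp\`ere measures gives $\mu_r(\varphi)=\mu_r(\psi)$ and $\mu_s(\varphi)=\mu_s(\psi)$. On each of the given neighborhoods $U$, Theorem \ref{T1}(i) shows that $\tau_{\varphi,\psi}$ or $\tau_{\psi,\varphi}$ vanishes. In either case, Theorem \ref{T1}(ii) gives $\mu_s(\theta)=\mu_s(\varphi)=\mu_s(\psi)$ on $U$. These equalities therefore hold on $\Omega$, and Theorem \ref{T1} yields both $\varphi\lc\psi$ and $\psi\lc\varphi$. Since $\psi\le\tilde\varphi$ and $\varphi\le\tilde\psi$, two applications of Theorem \ref{T3} give $\varphi=\psi$.

If the common measure vanishes on pluripolar sets, then $\tau_{\varphi,\psi}\le\mu_s(\varphi)=0$, so the local hypothesis holds automatically.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
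By Lemma \ref{env}(iii),
\[
(dd^cw)^n\le\mathbf 1_{\{\varphi<\psi\}}\mu_r(\varphi)+\tau_{\varphi,\psi},
\]
so $\int_\Omega(-\rho)(dd^cw)^n<+\infty$. By \cite[Theorem 5.1]{ACLR25}, every $u\in\E(\Omega)$ whose Monge-Amp\`ere measure integrates a strictly negative psh function belongs to $\N(\tilde u)$. Hence $\tilde w+F\le w\le\tilde w$ for some $F\in\N$. Lemma \ref{iter} gives $\tilde w=0$, that is, $w\in\N$. Since $\theta+w\le\varphi\le\theta$, we conclude that $\varphi\in\N(\theta)$.
\end{proof}

\end{document}
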